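\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Osc}{\mathcal{O}}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\muac}{\mu_{\mathrm{ac}}}
\DeclareMathOperator{\sprt}{sprt}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The transition window]{The transition window for zero overcrowding and undercrowding of stationary Gaussian processes}
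\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the probability that a stationary Gaussian process has $m$ zeros more than $AT/\pi$ in $[0,T]$ when its spectrum lies in $[-A,A]$, or $m$ zeros fewer than $BT/\pi$ when its spectrum avoids $(-B,B)$. With no further assumption, both probabilities are sub-Gaussian in $m$ up to a logarithmic factor in the exponent. An absolutely continuous spectral component removes this factor once $m\gg\log T\log\log T$. For compact spectrum with a monotone density profile at the edge, we show that both probabilities are $\exp(-\Theta(W^2+m^2))$, where the window $W=W(T)$ is given explicitly by the profile.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $F:\R\to\R$ is a centered stationary Gaussian process (SGP) with continuous paths and unit variance. Its law is determined by its \emph{spectral measure}, the symmetric probability measure $\mu$ for which
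\[
\E[F(0)F(t)]=\int_\R e^{i\lm t}\,d\mu(\lm).
\]
We write $N(T)=N_F(T)$ for the number of zeros of $F$ in $[0,T]$. By the Kac--Rice formula its mean is $\frac T\pi(\int\lm^2d\mu)^{1/2}$.

Feldheim, Feldheim and Priya~\cite{FFP} discovered that the large deviations of $N(T)$ change speed at the edges of the spectrum. Assume that $\muac\not\equiv0$ and that $\mu$ is supported on $\pm[B,A]$, with $A<\infty$ minimal and $B$ maximal. They proved that, for $d_1\log T/\sqrt T\le\ep\le d_2$,
\begin{equation}\label{eq:FFP}
\P\Big(N(T)\ge \tfrac A\pi T+\ep T\Big),\ \ \P\Big(N(T)\le \tfrac B\pi T-\ep T\Big)\ \le\ \exp\big(-c(\ep/\log\ep)^4T^2\big),
\end{equation}
while for fixed $\ep<0$ both probabilities are at least $e^{-CT}$. They asked for tight bounds when $\ep T=T^\beta$, $\beta\in[0,1]$ \cite[Problem~1]{FFP}, and for a proof of the undercrowding bound without compact support \cite[Problem~2]{FFP}.

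Here we replace $(\ep/\log\ep)^4$ in \eqref{eq:FFP} by the optimal $\ep^2$, and we show that a bound stronger than \eqref{eq:FFP} holds even for singular $\mu$. We solve the second problem in full. We solve the first for spectral measures whose edge is regular in the following sense.

Let $f:(0,\infty)\to(0,1/e]$ be non-decreasing. We say that $\mu$ has \emph{profile $f$ at $A$} if, for some $s_0>0$, its restriction to $[A-s_0,A]$ has a density $w$ with $w(A-s)\asymp f(s)$ for $0<s<s_0$. \emph{Profile $f$ at $B$} is defined likewise, using $[B,B+s_0]$ and $w(B+s)$. The associated \emph{window} is
\[
W=W(T):=\inf\big\{x>0:\ f(x/T)\ge e^{-x^2/T}\big\}.
\]

\begin{Theorem}\label{thm:over}
Suppose that $\sprt(\mu)\subseteq[-A,A]$, where $A>0$. Then:
\begin{enumerate}
\item There is an absolute constant $c>0$ such that, for all $T,m>0$,
\[
\P\Big(N(T)\ge \frac A\pi T+m\Big)\le 2\exp\Big(-\frac{c\,m^2}{\log^2(2+AT/m)}\Big).
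\]
\item If $\muac\not\equiv0$, there are $c,C>0$ such that, for all large $T$ and all $m\ge C\log T\log\log T$,
\[
\P\Big(N(T)\ge \frac A\pi T+m\Big)\le e^{-cm^2}.
\]
\item If $\mu$ has profile $f$ at $A$, there are $c,C>0$ such that, for all large $T$ and $-\frac{W}{200}\le m\le T$,
\[
e^{-C(W^2+m^2)}\le \P\Big(N(T)\ge \frac A\pi T+m\Big)\le e^{-c(W^2+m^2)}.
\]
\end{enumerate}
\end{Theorem}

In the counterpart for undercrowding, the upper bounds place no condition on the tail of $\mu$.

\begin{Theorem}\label{thm:under}
Suppose that $\mu((-B,B))=0$, where $B>0$. Then:
\begin{enumerate}
\item There is an absolute constant $c>0$ such that, for all $T,m>0$,
\[
\P\Big(N(T)\le \frac B\pi T-m\Big)\le 2\exp\Big(-\frac{c\,m^2}{\log^2(2+BT/m)}\Big).
\]
\item If $\muac\not\equiv0$, there are $c,C>0$ such that, for all large $T$ and all $m\ge C\log T\log\log T$,
\[
\P\Big(N(T)\le \frac B\pi T-m\Big)\le e^{-cm^2}.
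\]
\item If $\mu$ has profile $f$ at $B$, there is $c>0$ such that, for all large $T$ and $-\frac{W}{200}\le m\le \frac B\pi T$,
\[
\P\Big(N(T)\le \frac B\pi T-m\Big)\le e^{-c(W^2+m^2)}.
\]
If $\mu$ is also compactly supported, this probability is at least $e^{-C(W^2+m^2)}$ for some $C>0$.
\end{enumerate}
\end{Theorem}

For example, let $\alpha>0$ and $\beta\in[0,1]$. Computing $W$ in Theorem~\ref{thm:over}(3) gives
\[
-\log\P\Big(N(T)\ge\frac A\pi T+T^\beta\Big)\asymp
\begin{cases}
T+T^{2\beta}&\text{if } w(A-s)\asymp1,\\
T\log T+T^{2\beta}&\text{if } w(A-s)\asymp s^\alpha,\\
T^{\frac{2+2\alpha}{2+\alpha}}+T^{2\beta}&\text{if } w(A-s)\asymp \exp(-s^{-\alpha}).
\end{cases}
\]
The first line includes the process with covariance $\frac{\sin t}{t}$.

The rest of the introduction outlines the proofs and relates the results to earlier work. Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:over} proves the upper bounds of Theorem~\ref{thm:over}, in a form which Section~\ref{sec:under} then applies to Theorem~\ref{thm:under}.

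To treat the two theorems together we use the notation
\[
\begin{array}{llll}
\text{overcrowding:}&\lm_0=-A,&\sigma=A,&\Delta=N(T)-\frac A\pi T;\\[2pt]
\text{undercrowding:}&\lm_0=B,&\sigma=B,&\Delta=\frac B\pi T-N(T).
\end{array}
\]
In both cases the event of interest is $\{\Delta\ge m\}$, and the profile describes the density of $\mu$ at $\lm_0+s$. We put $K=W^2/T$. The monotonicity and the range of $f$ give
\begin{equation}\label{eq:W}
\sqrt T\le W=o(T),\qquad f(s)\le e^{-K}\ \text{ for } s<\tfrac WT,\qquad f(s)\ge e^{-K}\ \text{ for } s>\tfrac WT.
\end{equation}
Constants $c,C>0$ may change from line to line. Unless called absolute, they may depend on $\mu$, $f$ and $\sigma$.

\subsection{Main steps of the proof: lower bound.}
The main case is the following.

\begin{Prop}\label{prop:lb}
In the setting of either theorem, suppose that $\mu$ is compactly supported and has profile $f$ at $\sigma$. There are $c,C>0$ such that, for all large $T$ and $0\le m\le cT$,
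\[
\P(\Delta\ge m)\ge e^{-C(W^2+m^2)}.
\]
\end{Prop}

As in~\cite{FFP}, we force $F$ to follow a deterministic wave. A pure wave cannot oscillate beyond the edge of the spectrum, so we modulate it by a band-limited factor which winds backwards about $k\asymp m+W$ times. This factor is exponentially small in $k$ on an interval of length $\asymp k$. Making $F$ equally small there costs $e^{-Ck^2}$.

\subsection{Main steps of the proof: upper bound.}
In each problem we attach to $F$ a Gaussian analytic function $G$ on the upper half-plane, with spectrum in $[0,\infty)$. The excess $\Delta$ is controlled by a weighted flux of $\log|G|$ through the real axis, which we bound by comparing $\log|G|$ with its Poisson integral. This replaces the averaging of Jensen's formula in~\cite{FFP}. Comparison in the half-plane leaves only the oscillation of $\log|G|$ on dyadic scales around $0$ and $T$, and leads to parts (1) and (2). Comparison in a strip of height $\asymp W$ detects the edge profile and leads to part (3).

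Part (1) rests on Proposition~\ref{prop:osc}: for every SGP, the mean oscillation of $\log|F|$ is sub-Gaussian with an absolute constant. Its proof builds on two earlier ideas. One, from~\cite{FFJNN}, is to measure smallness against a threshold which depends on $\mu$ and cancels in the end. The other, from~\cite{Naz,NNS}, is to approximate locally by exponential polynomials a function whose translates are nearly dependent.

\subsection{Tightness of the bounds}
Part (3) shows that the exponent $m^2$ in part (2) cannot be improved. It also shows that, for these measures, the order of the exponent does not change for $0\le m\le W$ and is Gaussian beyond. Part (1) has the right order when $m\asymp\sigma T$. We do not know the best power of its logarithm for smaller $m$. Gaussian lower bounds for undercrowding need some tail assumption, since there are SGPs for which $\P(N(T)=0)$ is doubly exponentially small~\cite{FFN}.

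\subsection{Deterministic analogues}
The Cartwright--Levinson theorem \cite[Lecture~17]{Levin} bounds the density of real zeros of a Cartwright function of type $A$ by $A/\pi$. Eremenko and Novikov~\cite{EN} proved, under a growth condition, that a function with spectral gap $(-B,B)$ has sign changes of lower density at least $B/\pi$. Section~\ref{sec:under} counts zeros through the argument of the analytic signal, as in a classical proof of the Sturm--Hurwitz theorem; see~\cite{EN} for the history.

\subsection{Background}
Basu, Dembo, Feldheim and Zeitouni~\cite{BDFZ} proved exponential concentration of $N(T)$ for compactly supported $\mu$ and integrable covariance. This covers neither $\frac{\sin t}t$ nor decay faster than exponential. Priya~\cite{Priya} showed that, for compactly supported $\mu$ with $\muac\not\equiv0$,
\begin{equation}\label{eq:priya}
-\log\P(N(T)\ge n)\asymp n^2\log(n/T)\qquad(T>1,\ n\ge CT).
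\end{equation}
Under a spectral gap alone, Feldheim, Feldheim, Jaye, Nazarov and Nitzan~\cite{FFJNN} proved that $F$ stays non-negative on $[0,T]$ with probability at most $e^{-cB^2T^2}$. This corresponds to the endpoint $m=BT/\pi$ of Theorem~\ref{thm:under}(1). They also showed \cite[Cor.~1]{FFJNN} that, for compactly supported $\mu$ with $\muac\not\equiv0$ and large $T$,
\begin{equation}\label{eq:pers}
\P(F\ge0\text{ on }[0,T])\ge e^{-CT^2}.
\end{equation}

\subsection{Future work}
Part (3) does not cover atoms, unbounded densities or irregular behaviour at the edge. For such measures we obtain only parts (1) and (2).

\begin{Problem}
Find the order of $\log\P(\Delta\ge m)$ when the edge has no monotone profile.
\end{Problem}
\begin{Problem}
For the covariance $\frac{\sin t}t$, does $m^{-2}\log\P(\Delta\ge m)$ converge when $\sqrt T\ll m\ll T$?
\end{Problem}

\section{Preliminaries}\label{sec:prelim}

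\subsection{Theory of analytic functions}
Let $\U$ be the upper half-plane, $P_r(x)=\frac{r}{\pi(r^2+x^2)}$ and $P=P_1$. Call $G\not\equiv0$ \emph{tempered} if it is holomorphic in $\U$, continuous in $\overline\U$, and $|G(z)|=O((1+|z|)^2)$. Put $u=\log|G|$. We use two standard facts, obtained by passing to the bounded function $G(z)/(z+i)^2$ (see \cite[Ch.~II]{Garnett}). First, $u$ is integrable against $P$ on every horizontal line. Second, $u$ is majorized by the Poisson integral of its boundary values, both in $\U$ and in every strip $\{0<\Im z<L\}$.

For non-negative $\chi\in C_c^\infty(\R)$ define the \emph{flux}
\[
\D(\chi)=\limsup_{y\downarrow0}\frac1y\int_\R\chi(x)\big(u(x+iy)-u(x)\big)\,dx.
\]
Introduce the kernels
\[
J_\infty(t)=\frac1{\pi t^2},\qquad J_L(t)=\frac{\pi}{4L^2\sinh^2(\pi t/2L)},\qquad \kappa_L(t)=\frac{\pi}{4L\cosh^2(\pi t/2L)},
\]
the last of which is a probability density. For $0<L\le\infty$ put
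\[
\Lambda_L\chi(x)=\frac12\int_\R\big(2\chi(x)-\chi(x+t)-\chi(x-t)\big)J_L(t)\,dt.
\]

\begin{Lemma}\label{lem:flux}
If $G$ is tempered and $0<L<\infty$, then
\begin{align}
\D(\chi)&\le-\int_\R u\,\Lambda_\infty\chi,\label{eq:half}\\
\D(\chi)&\le\frac1L\int_\R(\kappa_L*\chi)(x)\,u(x+iL)\,dx-\int_\R u\,\Big(\frac\chi L+\Lambda_L\chi\Big).\label{eq:strip}
\end{align}
\end{Lemma}

\begin{proof}
The Poisson kernel of the strip is
\[
p_y(t)=\frac1{2L}\,\frac{\sin(\pi y/L)}{\cosh(\pi t/L)-\cos(\pi y/L)},
\]
an even function of integral $1-y/L$. Majorization gives
\[
\frac1y\int\chi(x)\big(u(x+iy)-u(x)\big)dx\le\int u\,\frac{p_y*\chi-\chi}{y}+\int u(\cdot+iL)\,\frac{p_{L-y}*\chi}{y}.
\]
As $y\downarrow0$ we have $p_y/y\to J_L$ with $p_y/y\le J_L$, and $p_{L-y}/y\to\kappa_L/L$ with a uniform exponential bound. So the two quotients on the right tend to $-\chi/L-\Lambda_L\chi$ and $\kappa_L*\chi/L$, and are bounded by a fixed multiple of $P$. Dominated convergence gives \eqref{eq:strip}. The proof of \eqref{eq:half} is the same, with $P_y$ in place of $p_y$ and no upper boundary.
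\end{proof}

\begin{Th}[Tur\'an--Nazarov~\cite{Naz}]\label{thm:TN}
Let $Q(x)=\sum_{j=1}^nc_je^{i\lm_jx}$ with $\lm_j\in\R$. For every interval $I$ and every $E\subseteq I$ of positive measure, $\sup_I|Q|\le(C|I|/|E|)^{n-1}\sup_E|Q|$, where $C\ge1$ is absolute.
\end{Th}

\begin{Cor}\label{cor:TN}
If $Q\not\equiv0$ is as above and $M=\sup_{[-1,1]}|Q|$, then $\int\big|\log|Q|-\log M\big|\,P\le Cn$ with $C$ absolute.
\end{Cor}

\begin{proof}
Let $I=[-r,r]$ with $r\ge1$, and $M_r=\sup_I|Q|$. By Theorem~\ref{thm:TN}, $M\le M_r\le(Cr)^nM$, and the set $\{x\in I:|Q(x)|\le e^{-nt}M_r\}$ has measure at most $Ce^{-t}|I|$. Hence the mean of $|\log|Q|-\log M|$ over $I$ is at most $Cn\log(2r)$. Now sum over dyadic $r$.
\end{proof}

\subsection{Tools from the theory of SGPs}
We use the spectral representation $F(x)=Z(e^{i\lm x})$. Here $Z$ is a linear map from the complex space $L^2(\mu)$ to centered, jointly Gaussian, complex random variables. It satisfies
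\[
\E|Z(\varphi)|^2=\int|\varphi|^2d\mu,\qquad \overline{Z(\varphi)}=Z(\varphi^*),\quad\text{where }\varphi^*(\lm)=\overline{\varphi(-\lm)}.
\]
If $\mu$ is compactly supported, $F$ extends to an entire function. The next three lemmas are standard.

\begin{Lemma}[Cameron--Martin, see \cite{Bog}]\label{lem:CM}
Let $\varphi=\varphi^*\in L^2(\mu)$ and $h(x)=\int e^{i\lm x}\varphi\,d\mu$. For every measurable set of paths $\mathcal S=-\mathcal S$ we have $\P(F-h\in\mathcal S)\ge e^{-\frac12\int|\varphi|^2d\mu}\,\P(F\in\mathcal S)$.
\end{Lemma}

\begin{Lemma}[Gaussian correlation inequality \cite{Royen}]\label{lem:GCI}
Under a centered Gaussian measure, countably many closed, symmetric, convex sets $\mathcal S_j$ satisfy $\P(\bigcap_j\mathcal S_j)\ge\prod_j\P(\mathcal S_j)$.
\end{Lemma}

\begin{Lemma}[Borell--TIS, see \cite{AT}]\label{lem:BTIS}
Let $\xi$ be a centered Gaussian vector in a separable real Hilbert space. Put $v=\E\|\xi\|^2$ and $v_*=\sup_{\|\psi\|\le1}\E\langle\xi,\psi\rangle^2\le v$. Then $\P(\|\xi\|^2>2v+4v_*t)\le e^{-t}$ for $t>0$. In particular, $\P(\|\xi\|^2>6vt)\le e^{-t}$ for $t\ge1$.
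\end{Lemma}

We also need a small ball bound, proved by restricting Taylor coefficients as in~\cite{FFJNN}.

\begin{Lemma}\label{lem:ball}
If $\mu$ is compactly supported, then for all $\ell>0$ and $a\ge1$,
\[
\P\Big(\sup_{[0,\ell]}\big(|F|+|F'|\big)\le e^{-a}\Big)\ge e^{-Ca(\ell+a)}.
\]
\end{Lemma}

\begin{proof}
By stationarity and Lemma~\ref{lem:GCI} it suffices to take $\ell=a$. Let $\sprt(\mu)\subseteq[-R,R]$, so that $F^{(n)}(0)/R^n$ has variance at most $1$. Put $\gamma=e^{-a-2Ra}/(1+2R)$. If $|F^{(n)}(0)|\le\gamma(2R)^n$ for all $n\ge0$, then $|F|+|F'|\le e^{-a}$ on $[0,a]$. By Lemma~\ref{lem:GCI} this has probability at least $\prod_n\P(|F(0)|\le\gamma2^n)$. There are at most $Ca$ factors with $\gamma2^n\le1$, each at least $e^{-Ca}$. The product of the remaining factors is at least an absolute constant.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first prove Proposition~\ref{prop:lb}, in three steps.

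\medskip\noindent\textbf{Step 1: The target function.}
Let
\[
v(x)=3\int_0^1(1-s)^2e^{isx}\,ds=6\,\frac{x-\sin x}{x^3}+6i\,\frac{\cos x-1+x^2/2}{x^3}.
\]
On $\R$ we have $|v|,|v'|\le1$, $\Re v\asymp(1+x^2)^{-1}$ and $|v|^2\le C(1+x^2)^{-1}$, and $\Im v(x)$ has the sign of $x$. Choose $c_0\in(0,\frac12]$ with $c_0|v|^2\le2\Re v$, and put $q=1-c_0v$. Then $\Re q\ge\frac12$ and, with the principal argument,
\begin{equation}\label{eq:q}
e^{-C/(1+x^2)}\le|q(x)|\le1,\quad \Big|\frac{q'}q\Big|\le1,\quad \theta_0:=\arg q(-1)>0,\quad \arg q\le0\text{ on }[0,\infty).
\end{equation}
Set
\[
k=\Big\lceil\frac{\pi m+2W+1+2\pi}{\theta_0}\Big\rceil\asymp m+W,\qquad s_1=\min\Big(\frac{s_0}2,\frac\sigma{100}\Big),\qquad \ell=\frac k{s_1},\qquad\ep=\frac{2W}T.
\]
For $m\le cT$ and large $T$ we have $\ell\le T$. Define
\[
H(x)=e^{-K/2}\,e^{i(\lm_0+\ep)x}\,q\Big(\frac x\ell-1\Big)^{k}\,e^{ix/T}\,\frac{\sin(x/T)}{x/T},\qquad h=\Re H.
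\]
The $k$-th power has spectrum in $[0,s_1]$, and the product of the last two factors has spectrum in $[0,2/T]$. So for large $T$ the spectrum of $H$ lies in $\lm_0+[\ep,s_0]$. By \eqref{eq:W}, the density of $\mu$ on this interval and on its reflection is at least $ce^{-K}$. Since $|q|\le1$, we have $\int_\R|H|^2\le\pi Te^{-K}$. Plancherel's theorem now shows that $h=\int e^{i\lm x}\varphi\,d\mu$ for some $\varphi=\varphi^*$ with
\begin{equation}\label{eq:CMnorm}
\int|\varphi|^2d\mu\le CT.
\end{equation}

\medskip\noindent\textbf{Step 2: Counting zeros near the target.}
On $[0,T]$ write $H=|H|e^{i\vartheta}$ with $\vartheta$ continuous. By \eqref{eq:q}, for large $T$,
\begin{equation}\label{eq:phase}
\Big|\frac{H'}H-i\lm_0\Big|\le\ep+s_1+\frac2T\le\frac\sigma{50},\qquad \vartheta(T)-\vartheta(0)\le\lm_0T+2W+1-k\theta_0.
\end{equation}
In particular $\vartheta'$ has the sign of $\lm_0$. Consider the symmetric set
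\[
\mathcal S=\big\{g\in C^1[0,T]:\ |g|\le\tfrac1{10}|H|\text{ and }|g'|\le\tfrac\sigma{10}|H|\text{ on }[0,T]\big\}.
\]
If $F-h\in\mathcal S$, then
\[
\Big|\frac F{|H|}-\cos\vartheta\Big|\le\frac1{10},\qquad\Big|\frac{F'}{\lm_0|H|}+\sin\vartheta\Big|\le\frac15.
\]
Cut $[0,T]$ at the points where $\vartheta\in\pi\Z$. The signs of $F$ at these points alternate. At a zero of $F$ we have $|\sin\vartheta|>0.9$, so $F'$ has the sign of $-\lm_0\sin\vartheta$, which is constant within each piece. Hence each piece contains at most one zero, and each piece between two cuts contains exactly one. It follows that $\pi N(T)$ differs from $|\vartheta(T)-\vartheta(0)|$ by at most $2\pi$. For either sign of $\lm_0$, \eqref{eq:phase} then gives
\[
\pi\Delta\ge k\theta_0-2W-1-2\pi\ge\pi m.
\]

\medskip\noindent\textbf{Step 3: The probability.}
Cover $[0,T]$ by the intervals $I_j=[j\ell,(j+1)\ell]$, $0\le j<T/\ell$. By \eqref{eq:q}, we have $F\in\mathcal S$ provided that $|F|+|F'|\le e^{-a_j}$ on each $I_j$, where
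\[
a_j=C\Big(K+\frac k{1+j^2}\Big).
\]
Since $K\le W\le Ck$, we have $a_j\le C\ell$. Lemmas~\ref{lem:GCI} and~\ref{lem:ball} give
\[
-\log\P(F\in\mathcal S)\le C\ell\sum_ja_j\le C(TK+k\ell)\le C(W^2+m^2).
\]
Together with Lemma~\ref{lem:CM}, \eqref{eq:CMnorm} and $T\le W^2$, this proves Proposition~\ref{prop:lb}.\qed

\medskip
The lower bounds in Theorems~\ref{thm:over}(3) and~\ref{thm:under}(3) follow. For $m<0$ use monotonicity in $m$. For $m\ge cT$ we need only a bound of the form $e^{-CT^2}$. For overcrowding it is given by \eqref{eq:priya}. For undercrowding it is given by \eqref{eq:pers}, since almost surely the zeros of $F$ are simple and avoid $0$ and $T$.

\section{Upper bound on overcrowding probabilities}\label{sec:over}

We work in a setting which will also serve for undercrowding. Assume that $\int\lm^6d\mu<\infty$. Let $\zeta$ be a measurable function with $|\zeta|\le2$ which vanishes $\mu$-almost everywhere on $(-\infty,\lm_0)$. Put
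\begin{equation}\label{eq:G}
G(z)=Z\big(\zeta e^{i(\lm-\lm_0)z}\big),\qquad X(x)=Z\big(\zeta e^{i\lm x}\big),\qquad\text{and assume that }\Re X=F.
\end{equation}
Thus $|G|=|X|\ge|F|$ on $\R$. For overcrowding we take $\zeta=1$, so that $X=F$ and $G(z)=e^{iAz}F(z)$.

The second moments of $G,G',G'',G'''$ are bounded on $\U$. So the Sobolev norms $\|G\|_{H^3}$ on unit squares have bounded second moments, and their squares are almost surely summable with weights $(1+|z|)^{-4}$. By Sobolev embedding, $G$ is almost surely tempered and belongs to $C^1(\overline\U)$. We write $u=\log|G|$ and $u^\pm=\max(\pm u,0)$.

Fix once and for all a smooth non-decreasing function $\eta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $L>0$ and $S:=b-a\ge L$, let
\begin{equation}\label{eq:chi}
\chi(x)=\eta\Big(\frac{x-a}L\Big)-\eta\Big(\frac{x-b}L\Big),\qquad\text{so that }0\le\chi\le1,\quad\int\chi=S.
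\end{equation}

\begin{Prop}\label{prop:key}
Let $G$ and $\chi$ be as in \eqref{eq:G} and \eqref{eq:chi}.
\begin{enumerate}
\item For all $t>0$ we have $\P(\D(\chi)\ge t)\le2\exp\big(-ct^2/\log^2(1+S/L)\big)$, with $c$ absolute.
\item Suppose that $\muac\not\equiv0$. If $L\ge1$, $t\ge2$ and $t\ge C\log(1+S/L)\log t$, then $\P(\D(\chi)\ge t)\le e^{-t^2}+e^{-cLt}$.
\item Suppose that $\mu$ has on $[\lm_0,\lm_0+s_0]$ a density $w$ with $w(\lm_0+s)\asymp f(s)$. Fix $\delta\in(0,\frac12]$. If $T$ is large, $L=\delta W$ and $T/2\le S\le2T$, then $\P(\D(\chi)\ge-W/16)\le e^{-c_\delta W^2}$ for some $c_\delta>0$.
\end{enumerate}
\end{Prop}

Its proof uses the next two estimates, which are established in Section~\ref{sec:twoprops}.

\begin{Prop}\label{prop:osc}
There is an absolute constant $c>0$ such that, for all $x_0\in\R$ and $r>0$, the mean oscillation
\[
\Osc(x_0,r)=\inf_{t\in\R}\int_\R\big|\log|X(x)|-t\big|\,P_r(x-x_0)\,dx
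\]
satisfies $\E\exp(c\,\Osc(x_0,r)^2)\le2$.
\end{Prop}

For $\omega\ge0$ write $\|\omega\|_*=\sum_{j\in\Z}\sup_{[j,j+1]}\omega$.

\begin{Prop}\label{prop:small}
If $\muac\not\equiv0$, there are $\theta,C>0$ such that every measurable $\omega:\R\to[0,1]$ satisfies
\[
\E\exp\Big(\theta\int_\R\omega\log^-|F|\Big)\le e^{C\|\omega\|_*}.
\]
\end{Prop}

\subsection{Proof of the upper bounds in Theorem~\ref{thm:over}}\label{sec:deduce}\leavevmode

\medskip\noindent\textbf{Step 1: From zeros to flux.}
Take $a=-L$ and $b=T$, so that $\chi=1$ on $[0,T]$ and $S=T+L$. In a thin neighbourhood of the support of $\chi$, write $F(z)=F_0(z)\prod_j(z-x_j)$, with $x_j$ real and $F_0$ zero-free. The function $\log|F_0|$ is smooth and even in $\Im z$, so it contributes nothing to the flux. As $y\downarrow0$, the functions $\frac1{2y}\log(1+y^2/x^2)$ form an approximate identity of mass $\pi$. Since $u(x+iy)=\log|F(x+iy)|-Ay$, we get
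\[
\D(\chi)=\pi\sum_j\chi(x_j)-A\int\chi\ge\pi N(T)-A(T+L).
\]
In particular,
\begin{equation}\label{eq:count}
\pi\Delta\le\sigma L+4\pi+\D(\chi),\qquad\text{with }|S-T|\le L.
\end{equation}
The rest of the argument uses only \eqref{eq:count} and Proposition~\ref{prop:key}.

\medskip\noindent\textbf{Step 2: Parts (1) and (2).}
For $m<12$, part (1) is trivial if $c$ is small. For $m\ge12$ take $L=m/\sigma$. By \eqref{eq:count}, $\Delta\ge m$ implies $\D(\chi)\ge m$. As $1+S/L\le2+\sigma T/m$, Proposition~\ref{prop:key}(1) gives part (1). If $T$ is large and $m\ge C\log T\log\log T$, then $L\ge1$ and $m/\log m\ge\frac C2\log T$. So Proposition~\ref{prop:key}(2) applies with $t=m$ and gives part (2).

\medskip\noindent\textbf{Step 3: Part (3).}
Take $\delta=\min(\frac12,\frac1{32\sigma})$ and $L=\delta W$. If $\D(\chi)<-W/16$ and $T$ is large, then \eqref{eq:count} gives $\Delta<4-\frac W{32\pi}<-\frac W{200}$. Hence $\P(\Delta\ge-\frac W{200})\le e^{-cW^2}$ by Proposition~\ref{prop:key}(3). This settles the range $m\le W$. The range $m\ge W$ is covered by part (2), since $W\ge\sqrt T$.\qed

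\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}[Proof of parts (1) and (2)]
Let $n\ge0$ be the least integer with $R:=2^nL\ge S$, and put $\psi(x)=\eta(x)-\eta(x/2)$. Telescoping,
\[
\chi(x)=\sum_{i=0}^{n-1}\Big[\psi\Big(\frac{x-a}{2^iL}\Big)-\psi\Big(\frac{x-b}{2^iL}\Big)\Big]+\Big[\eta\Big(\frac{x-a}R\Big)-\eta\Big(\frac{x-b}R\Big)\Big].
\]
So $\chi$ is a sum of $\nu=2n+1\le C\log(1+S/L)$ terms $\psi_j((x-x_j)/r_j)$. Each $\psi_j$ is supported in $[0,2]$ and has absolutely bounded $C^2$ norm. Each $r_j$ is of the form $2^iL$, and no value occurs more than twice. From the definition of $\Lambda_\infty$ we have $|\Lambda_\infty\psi_j|\le CP$ and, by Fubini's theorem, $\int\Lambda_\infty\psi_j=0$. Rescaling and using \eqref{eq:half}, we obtain, with $C$ absolute,
\begin{equation}\label{eq:dyadic}
\D(\chi)\le C\sum_{j=1}^\nu\Osc(x_j,r_j)\le C\int\omega\,|u|,\qquad\text{where }\omega=\sum_{j=1}^\nu P_{r_j}(\cdot-x_j).
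\end{equation}
By Proposition~\ref{prop:osc} and convexity, the average $\bar\Osc$ of the $\nu$ oscillations satisfies $\E e^{c\bar\Osc^2}\le2$. Part (1) follows from Markov's inequality.

For part (2), note that $\int\omega=\nu$, $\sup\omega\le C/L$ and, since $L\ge1$, $\|\omega\|_*\le C\nu$. As $\E|X(x)|^2\le4$, Jensen's inequality and Lemma~\ref{lem:BTIS} give, with probability at least $1-e^{-t^2}$,
\begin{equation}\label{eq:plus}
\int\omega\,u^+\le\frac\nu2\log\Big(1+\frac1\nu\int\omega|X|^2\Big)\le\frac\nu2\log(1+24t^2).
\end{equation}
By the assumption on $t$, this contributes less than $t/2$ to \eqref{eq:dyadic}. Next, $u^-\le\log^-|F|$ on $\R$. By Proposition~\ref{prop:small} with the weight $cL\omega$, the probability that $u^-$ contributes at least $t/2$ is at most $\exp(CL\nu-cLt)$. This is at most $e^{-cLt/2}$, again by the assumption on $t$.
\end{proof}

\begin{proof}[Proof of part (3)]
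We estimate the two terms of \eqref{eq:strip}. The constants $c,C,C_1$ below do not depend on $\delta$. Note that $\delta TK=LW$.

\medskip\noindent\textbf{Step 1: The real axis.}
Since $|\Lambda_1\eta(x)|\le Ce^{-|x|}$, scaling gives
\[
|\Lambda_L\chi(x)|\le\frac CL\big(e^{-|x-a|/L}+e^{-|x-b|/L}\big).
\]
So $\omega:=\chi+L|\Lambda_L\chi|$ satisfies $\omega\le C$ and $\|\omega\|_*\le CT$. By Proposition~\ref{prop:small} there is $C_1$ such that $\int\omega u^-\le C_1T+LW/32$ with probability at least $1-e^{-c\delta W^2}$. As in \eqref{eq:plus}, $\int|\Lambda_L\chi|\,u^+\le C\log T$ with probability at least $1-e^{-T^2}$. On these two events,
\begin{equation}\label{eq:bottom}
-\int u\,\Big(\frac\chi L+\Lambda_L\chi\Big)\le\frac{C_1T}L+\frac W{32}+C\log T.
\end{equation}

\medskip\noindent\textbf{Step 2: The line $\Im z=L$.}
Let $\rho$ be the image of $|\zeta|^2\mu$ under $\lm\mapsto s=\lm-\lm_0$, and put $d\rho_L=e^{-2sL}d\rho$. By \eqref{eq:W}, for every $s>0$,
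\[
f(s)e^{-sL}\le\max\big(e^{-K},e^{-WL/T}\big)=e^{-\delta K}.
\]
Thus on $[0,s_0]$ the measure $\rho_L$ has density at most $Ce^{-\delta K}e^{-sL}$. Its remaining mass is at most $4e^{-2s_0L}$. For large $T$ this is at most $e^{-\delta K}/T$, because $\delta K=LW/T=o(L)$ and $L\ge\delta\sqrt T$.

Put $\tilde\chi=\kappa_L*\chi$, so that $0\le\tilde\chi\le1$ and $\int\tilde\chi=S$. We apply Lemma~\ref{lem:BTIS} to $\xi=G(\cdot+iL)$ in $L^2(\tilde\chi\,dx)$, viewed as a real Hilbert space. First,
\[
v=S\rho_L(\R)\le CSe^{-\delta K}/L.
\]
Second, let $\|\psi\|\le1$. The function $g=\tilde\chi\bar\psi$ satisfies $\int|g|^2\le1$ and $(\int|g|)^2\le S\le2T$. Use Plancherel's theorem on $[0,s_0]$ and the $L^1$ bound elsewhere to get
\[
\E\langle\xi,\psi\rangle^2\le\int\Big|\int g(x)e^{isx}dx\Big|^2d\rho_L(s)\le Ce^{-\delta K}.
\]
So for any $\gamma>0$, with probability at least $1-e^{-\gamma W^2}$,
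\[
\frac{\|\xi\|^2}S\le Ce^{-\delta K}\Big(\frac1L+\gamma K\Big)\le Ce^{-\delta K/2}\Big(\frac1L+\frac\gamma\delta\Big).
\]
Choose $\gamma=\gamma(\delta)$ small and $T$ large, so that the right side is at most $e^{-\delta K/2-4C_1}$. Jensen's inequality and $S\ge T/2$ then give
\begin{equation}\label{eq:top}
\frac1L\int\tilde\chi(x)\,u(x+iL)\,dx\le\frac S{2L}\log\frac{\|\xi\|^2}S\le-\frac W8-\frac{C_1T}L.
\end{equation}

Adding \eqref{eq:bottom} and \eqref{eq:top}, we obtain $\D(\chi)\le-\frac3{32}W+C\log T<-\frac W{16}$ for large $T$, outside an event of probability at most $e^{-c_\delta W^2}$.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:osc} and~\ref{prop:small}}\label{sec:twoprops}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
All constants in this proof are absolute. After an affine change of time we may take $x_0=0$ and $r=1$. It suffices to show that $\Osc=\Osc(0,1)$ satisfies $\P(\Osc>Ck)\le2e^{-k^2}$ for every integer $k\ge1$.

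If $\sprt(\mu)$ has at most $2k$ points, then $X$ is an exponential polynomial and Corollary~\ref{cor:TN} gives $\Osc\le Ck$. Otherwise put
\[
d(\lm,\lm')=\min\Big(1,\frac{|\lm-\lm'|}k\Big),\qquad\tau^2=\inf_{\lm_1,\dots,\lm_{2k}\in\R}\int\prod_{j=1}^{2k}d(\lm,\lm_j)^2\,d\mu(\lm).
\]
Then $\tau>0$: fix disjoint neighbourhoods of $2k+1$ points of the support, and note that any $2k$ nodes miss one of them. We show that $X$ is close to an exponential polynomial at scale $\tau$, and that $|X|$ is rarely much smaller than $\tau$.

\medskip\noindent\textbf{Step 1: Approximation.}
Choose distinct nodes $\lm_1,\dots,\lm_{2k}$ for which the integral is at most $2\tau^2$. Given $\lm$, interpolate the function $s\mapsto e^{isx}$ by a polynomial at the nodes lying within distance $k$ of $\lm$, and evaluate at $s=\lm$. (Take $0$ if there are no such nodes.) The result has the form $\sum_jc_j(\lm)e^{i\lm_jx}$, with $c_j$ bounded and measurable. If $p$ nodes are used, the Hermite--Genocchi remainder formula gives
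\[
\Big|e^{i\lm x}-\sum_jc_j(\lm)e^{i\lm_jx}\Big|\le\frac{(k|x|)^p}{p!}\prod_{j=1}^{2k}d(\lm,\lm_j)\le e^k(1+|x|)^{2k}\prod_{j=1}^{2k}d(\lm,\lm_j).
\]
Let $Q(x)=\sum_jZ(\zeta c_j)e^{i\lm_jx}$. Then
\[
\xi(x):=\frac{X(x)-Q(x)}{3e^k(1+|x|)^{2k}\tau}
\]
is a centered Gaussian process with $\E|\xi(x)|^2\le1$. By Lemma~\ref{lem:BTIS}, $\int|\xi|^2P\le6k^2$ with probability at least $1-e^{-k^2}$. On this event,
\begin{equation}\label{eq:approx}
\int\log\Big(1+\frac{|X-Q|}\tau\Big)P\le Ck+\int|\xi|\,P\le Ck.
\end{equation}

\medskip\noindent\textbf{Step 2: A lattice with large prediction error.}
Let $D_n(h)$ be the determinant of the covariance matrix of $F(0),F(h),\dots,F((n-1)h)$. By Heine's formula,
\[
D_n(h)=\frac1{n!}\int\prod_{i<j}|e^{ih\alpha_i}-e^{ih\alpha_j}|^2\,d\mu^{\otimes n}(\alpha).
\]
We compare it with $V_n=\int\prod_{i<j}d(\alpha_i,\alpha_j)^2\,d\mu^{\otimes n}(\alpha)$. Integrating out the last variable and using $d\le1$ shows that $V_{n+1}\ge\tau^2V_n>0$ for $n\le2k$.

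For $h\in[\frac1k,\frac2k]$ we have $|e^{ih\alpha}-e^{ih\alpha'}|\le2d(\alpha,\alpha')$, so $D_k(h)\le e^{Ck^2}V_k$. In the other direction,
\[
k\int_{1/k}^{2/k}\log|e^{ih\alpha}-e^{ih\alpha'}|\,dh\ge\log d(\alpha,\alpha')-C.
\]
Indeed, if $|\alpha-\alpha'|\le k$ this holds pointwise in $h$. Otherwise the left side is the mean of the periodic, locally integrable function $\log|e^{it}-1|$ over an interval of length at least $1$. By Jensen's inequality in $h$ and Fubini's theorem, the mean of $D_{2k}(h)$ over $[\frac1k,\frac2k]$ is at least $e^{-Ck^2}V_{2k}$. Hence for some $h$ in this interval,
\[
D_{2k}(h)\ge e^{-Ck^2}V_{2k}\ge e^{-Ck^2}\tau^{2k}V_k\ge e^{-Ck^2}\tau^{2k}D_k(h).
\]
The ratio $e_n^2=D_{n+1}(h)/D_n(h)$ is the conditional variance of $F(nh)$ given $F(0),\dots,F((n-1)h)$. By stationarity it is non-increasing in $n$. Therefore $e_k^{2k}\ge D_{2k}(h)/D_k(h)$, and
\begin{equation}\label{eq:pred}
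e_n\ge e^{-Ck}\tau\qquad\text{for all }n\le k.
\end{equation}

\medskip\noindent\textbf{Step 3: Small values.}
Put $Y(x)=\log^+(\tau/|F(x)|)$. A real Gaussian variable $\xi$ with variance $s^2$ and arbitrary mean satisfies $\E|\xi|^{-1/2}\le Cs^{-1/2}$. Successive conditioning and \eqref{eq:pred} thus give, for every $x$,
\[
\E\exp\Big(\frac12\sum_{j=0}^{k-1}Y(x+jh)\Big)\le\big(1+Ce^{Ck}\big)^k\le e^{Ck^2}.
\]
Average over $x$ with density $P$ and apply Jensen's inequality. Since $P(x-jh)\ge cP(x)$ for $0\le jh\le2$, we get $\E\exp(ck\int YP)\le e^{Ck^2}$. As $|X|\ge|F|$, with probability at least $1-e^{-k^2}$,
\begin{equation}\label{eq:lowvals}
\int\log^+(\tau/|X|)\,P\le Ck.
\end{equation}

To conclude, let $M=\sup_{[-1,1]}|Q|$. Comparing successively with $\max(|X|,\tau)$ and $\max(|Q|,\tau)$,
\[
\big|\log|X|-\log\max(M,\tau)\big|\le\log^+\frac\tau{|X|}+\log\Big(1+\frac{|X-Q|}\tau\Big)+\big|\log|Q|-\log M\big|,
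\]
where the last term is omitted if $Q\equiv0$. By \eqref{eq:lowvals}, \eqref{eq:approx} and Corollary~\ref{cor:TN}, $\Osc\le Ck$ with probability at least $1-2e^{-k^2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Choose a non-zero symmetric measure $\mu_1\le\mu$ with a bounded, compactly supported density. On $\Z$ we may write $F=F_1+F_2$ with independent centered Gaussian summands, where $F_1$ has spectral measure $\mu_1$. Regard $\xi_j=F_1(j)/\sqrt{\mu_1(\R)}$ as unit vectors in $L^2(\P)$. This stationary sequence has a bounded spectral density, so there is $M$ with $\sum_j\langle\xi,\xi_j\rangle^2\le M\|\xi\|^2$ for all $\xi$. Consequently, every orthogonal projection $\Pi$ satisfies
\begin{equation}\label{eq:bessel}
\sum_j\|\Pi\xi_j\|^2\le M\operatorname{rank}\Pi.
\end{equation}

Let $I\subset\Z$ be finite and let $k_j$, $j\in I$, be positive integers. We use a greedy selection, in the spirit of restricted invertibility~\cite{BT}. Go through $I$ in order of decreasing $k_j$. Retain $j$ if the squared distance from $\xi_j$ to the span of the vectors already retained is at least $\frac12$. After $p$ steps, each of the $p$ vectors examined has projection of squared norm at least $\frac12$ onto the span of the retained ones. By \eqref{eq:bessel}, at least $p/(2M)$ of them have been retained. Applying this to the initial segments $\{j:k_j\ge t\}$ and summing over $t$ gives
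\[
\sum_{j\text{ retained}}k_j\ge2\theta\sum_{j\in I}k_j,\qquad\theta:=\frac1{4M}.
\]
Given $F_2$ and the earlier retained variables, a retained $F(j)$ has variance at least $\mu_1(\R)/2$. Hence
\[
\P\big(|F(j)|\le e^{-k_j}\text{ for all }j\in I\big)\le C^{|I|}\exp\Big(-2\theta\sum_{j\in I}k_j\Big).
\]
Put $Y(x)=\log^-|F(x)|$. Sum over the possible values of the integer parts $\lfloor Y(j)\rfloor$, applying the last bound to the indices where they are positive. This gives $\E\exp(\theta\sum_{j\in I}Y(j))\le C^{|I|}$ for every finite $I$.

Next let $\omega_j\in[0,1]$ be a finitely supported sequence. Choose $I$ at random, independently of $F$, including each $j$ independently with probability $\omega_j$. By Jensen's inequality,
\[
\E\exp\Big(\theta\sum_j\omega_jY(j)\Big)\le\E\,C^{|I|}\le\exp\Big(C\sum_j\omega_j\Big).
\]
Monotone convergence removes the restriction on the support. Finally,
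\[
\int\omega Y=\int_0^1\sum_j\omega(t+j)Y(t+j)\,dt,
\]
so Jensen's inequality in $t$ and stationarity complete the proof.
\end{proof}

\section{Upper bound on undercrowding probabilities}\label{sec:under}

Let $\mu$ and $B$ be as in Theorem~\ref{thm:under}. We construct a function $G$ as in \eqref{eq:G} for which \eqref{eq:count} holds.

To gain smoothness we pass to an antiderivative, a device also used in~\cite{FFN}. Because of the spectral gap, $Z((i\lm)^{-3}e^{i\lm x})$ defines an SGP whose third derivative is $F$. Normalize it to unit variance and call it $\tilde F$. By Rolle's theorem,
\begin{equation}\label{eq:rolle}
N_{\tilde F}(T)\le N_F(T)+3.
\end{equation}
The spectral measure $\tilde\mu$ of $\tilde F$ is proportional to $\lm^{-6}\mu$. It has a finite sixth moment and vanishes on $(-B,B)$. It also inherits from $\mu$ an absolutely continuous component, or a profile $f$ at $B$, if $\mu$ has one.

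Define $G$ and $X$ by \eqref{eq:G} for the process $\tilde F$, with $\lm_0=B$ and $\zeta=2\cdot\mathbf 1_{(0,\infty)}$. Then $\Re X=\tilde F$. The process $X$ is $C^1$, and $X(x)$ has independent standard Gaussian real and imaginary parts. By Bulinskaya's lemma \cite[Prop.~6.11]{AW}, $X$ almost surely has no real zeros. Write $X=|X|e^{i\vartheta}$ with $\vartheta\in C^1(\R)$.

Let $0<L\le T/2$, and take $a=0$ and $b=T-L$ in \eqref{eq:chi}. Since $G\in C^1(\overline\U)$ and $\arg G=\vartheta-Bx$ on $\R$, the Cauchy--Riemann equations give
\[
\D(\chi)=\int\chi\,\partial_yu=B(T-L)-\int\chi\,\vartheta'.
\]
The process $\tilde F=|X|\cos\vartheta$ vanishes whenever $\vartheta\in\frac\pi2+\pi\Z$. So the increment of $\vartheta$ over any subinterval of $[0,T]$ is at most $\pi N_{\tilde F}(T)+\pi$. For $0<t<1$ the set $\{\chi>t\}$ is such a subinterval. Integrating over $t$ gives $\int\chi\vartheta'\le\pi N_{\tilde F}(T)+\pi$. With \eqref{eq:rolle}, we conclude that
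\[
\pi\Delta=BT-\pi N_F(T)\le BL+4\pi+\D(\chi).
\]
This is \eqref{eq:count}, with $S=T-L$.

Steps 2 and 3 of Section~\ref{sec:deduce} now apply, with Proposition~\ref{prop:key} used for $\tilde F$. It remains to check that they only use $L\le T/2$. In Step 2 we may assume $m\le BT/\pi$, as otherwise the event is empty, and then $L=m/B\le T/\pi$. In Step 3 we have $L=\delta W=o(T)$. This proves the upper bounds in Theorem~\ref{thm:under}.\qed

\end{document}
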